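\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vL}{\mathbf{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\lead}{\operatorname{in}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

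\begin{document}

\title[Limit theorems for fusion products]{Limit theorems for fusion products of
Kirillov--Reshetikhin modules and for Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the basic specialization of a fusion product of
Kirillov--Reshetikhin modules is asymptotically normal. The Lie algebra is any
simple one, and nothing is assumed about the growth of the number or the levels
of the factors. For bounded levels we prove local limit theorems for the basic
specialization and for all string functions away from the boundary of the weight
polytope. This extends the central limit theorems of Kousidis and Schulte-Geers
for $\mathfrak{sl}_2$ and proves their three conjectures. We also obtain
asymptotic normality for the $\g$-stable Demazure modules of any fixed level in
all untwisted affine types.
\end{abstract}

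\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra. The fusion product
$\F=V_1\ast\cdots\ast V_N$ of Feigin and Loktev \cite{FL} is a graded version of
a tensor product of modules of the current algebra $\g[t]$. If $\F^d_\xi$ is its
subspace of degree $d$ and weight $\xi$, the polynomials
\[
  \sum_d \dim\F^d_\xi\,q^d
  \qquad\text{and}\qquad
  \sum_{d,\xi}\dim\F^d_\xi\,q^d
\]
are called the string function of $\xi$ and the basic specialization. For
$\g=\mathfrak{sl}_2$ the string functions are the $q$-supernomials of Schilling
and Warnaar \cite{SW}. After normalization each of these polynomials is a
probability distribution for the degree, and we ask for its shape in a large
fusion product.

Kousidis and Schulte-Geers \cite{KS} proved that the basic specialization and the
central string functions are asymptotically normal for $\mathfrak{sl}_2$, when
the factors come from a fixed finite set of irreducible modules and their
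multiplicities grow linearly. They conjectured the two corresponding local limit
theorems, and the extension to symmetric powers of $\mathfrak{sl}_r$
\cite[Conjectures 3.3, 3.4, 4.5]{KS}. Fusion powers of the vector representation
had been treated by Bliem and Kousidis \cite{BK} and, with a local limit theorem,
by Janson \cite{Ja}. We are not aware of later progress on these conjectures.

We work with the Kirillov--Reshetikhin (KR) modules $W^{a,\ell}$, indexed by a
node $a$ of the Dynkin diagram and a level $\ell$. In type $A$ these are the
irreducible modules of rectangular shape, and every node is cominuscule. Our
result is the following.

\smallskip
{\itshape Consider fusion products
$W^{a_1,\ell_1}\ast\cdots\ast W^{a_N,\ell_N}$ with $N\ge2$ and
$\ell_1\ge\dots\ge\ell_N\ge1$. Put $k_j=\ell_j$, except that $k_1=\ell_2$ if the
node $a_1$ is cominuscule, and let $s^2=\sum_j j^2k_j^2$. The variance of the
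basic specialization has exact order $s^2$, and the basic specialization is
asymptotically normal if and only if $k_1/s\to0$. If the levels are bounded and
$N\to\infty$, then local limit theorems hold for the basic specialization and for
all string functions away from the boundary of the weight polytope.}
\smallskip

The precise statements are Theorems \ref{thm:criterion}, \ref{thm:basic} and
\ref{thm:strings}. Two questions remain open: the central limit theorem for
arbitrary irreducible factors in higher rank, where we have only the partial
Theorem \ref{thm:general}, and the local theorems for unbounded levels.

The main step is to show that the $n$-th cumulant of the degree is a sum of
interactions of at most $n+1$ factors, and to bound each interaction. For this we
use a variant of the global modules of Dumanski and Feigin \cite{DF}, together
with Naoi's presentation of fusion products \cite{Na}. The divisibility behind
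this expansion is the small cumulant property of Do{\l}\k{e}ga and F\'eray
\cite{DoF}, which Do{\l}\k{e}ga \cite{Do} proved for Macdonald polynomials. Our
proof of it follows the idea, familiar from factorizable sheaves \cite{Ok}, that
a connected part is supported on the small diagonal. Spanning tree bounds for
cumulants are as in \cite{Fe}. Criteria of a similar form are known for
$q$-multinomials \cite{CJZ} and for the major index on tableaux \cite{BKS}. The
lower bound for the variance and the local theorems use a mixture of
$q$-binomials, as in \cite{KS}; ours comes from the fermionic formula.

Section \ref{sec:distributions} contains the algebraic and probabilistic
estimates. Section \ref{sec:interpretation} collects them into the main theorems
and specializes these to $q$-supernomials and Demazure modules. Section
\ref{sec:open} discusses the open questions.

\section{Distributions defined by fusion products}\label{sec:distributions}

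\subsection{Statistical notions}

The letters $c,C$ denote positive constants that may change from line to line.
They depend only on $\g$ unless we say otherwise, and $x\asymp y$ means
$cy\le x\le Cy$.

Let $X_N$ be random variables with means $\mu_N$ and variances $\sigma_N^2$, each
supported on a translate of $\Z$. They are \emph{asymptotically normal} if
$(X_N-\mu_N)/\sigma_N$ converges in distribution to $\mathcal N(0,1)$. This holds
if its cumulants of order at least $3$ tend to $0$. They satisfy the \emph{local
limit theorem} if, with $x$ running through that translate,
\begin{equation}\label{eq:llt}
  \sup_x\Big|\sqrt{2\pi}\,\sigma_N\,\Prob(X_N=x)
  -e^{-(x-\mu_N)^2/2\sigma_N^2}\Big|\longrightarrow0 .
\end{equation}
Here $\mu_N$ may be changed by $o(\sigma_N)$, and $\sigma_N$ by a factor $1+o(1)$.
By Fourier inversion and dominated convergence, asymptotic normality implies
\eqref{eq:llt} as soon as $\sigma_N^2\asymp N^3$ and
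\begin{equation}\label{eq:envelope}
  |\E\,e^{i\theta X_N}|\le e^{-c\min(N^3\theta^2,\,N)}+Ce^{-cN}
  \qquad(|\theta|\le\pi).
\end{equation}

We write $\Inv_{p,m}$ for the number of inversions of a uniform random word with
$p$ zeros and $m$ ones. Its generating function is
$\qbinom{p+m}{m}_q/\binom{p+m}{m}$ and its variance is $pm(p+m+1)/12$ \cite{MW}.

\subsection{Preliminaries}

\subsubsection{Elementary definitions}

Let $\g=\n^-\oplus\h\oplus\n^+$, with simple roots $\alpha_a$, root vectors
$f_a\in\n^-$ and fundamental weights $\omega_a$. The invariant form is normalized
so that long roots have squared length $2$, and $r_a=2/(\alpha_a,\alpha_a)$. A node
$a$ is \emph{cominuscule} if $\alpha_a$ has coefficient $1$ in the highest root.

A \emph{highest weight module} is a finite-dimensional graded $\g[t]$-module
generated by a weight vector $v$ of degree $0$ that is killed by $\n^+[t]$ and
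$t\h[t]$. The KR module $W^{a,\ell}$ is defined by these relations with weight
$\ell\omega_a$, together with $f_a^{\ell+1}v=0$ and $(f_b\otimes t^k)v=0$ for
$k\ge\delta_{ab}$. Let $Q_{a,\ell}$ be its dimension.

Given highest weight modules $V_j$ and pairwise distinct parameters $\zeta_j\in\C$,
let $x\otimes f(t)$ act on $V_j$ as $x\otimes f(t+\zeta_j)$. The tensor product is
filtered by
\[
  F_d=U(\g[t])_{\le d}\,v=U(\n^-[t])_{\le d}\,v,\qquad v=\textstyle\bigotimes_jv_j,
\]
and the fusion product $\F$ is the associated graded module. Its character is
\[
  \chi(y,\theta)=\sum_{d,\xi}\dim\F^d_\xi\,e^{(y,\xi)+\theta d},
  \qquad y\in\h^*,\quad q=e^\theta .
\]
The random variables $D$ and $\wt$ are the degree and the weight of a uniformly
chosen vector in a homogeneous weight basis of $\F$. We put $\mu=\E D$ and
$\sigma^2=\Var D$. For a set $S$ of indices, $\chi_S$ and $D_S$ refer to the
fusion product of the factors in $S$.

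Unless we say otherwise, the factors are $W_j=W^{a_j,\ell_j}$ as in the
introduction, and $\Lambda=\sum_j\ell_j\omega_{a_j}$. We quote three results.

\begin{itemize}
\item[(F1)] \cite[Theorem B]{Na}. For any parameters, $\F$ is the module generated
by a vector $v$ of weight $\Lambda$, killed by $\n^+[t]$ and $t\h[t]$, subject to
the following relations. For all $a$ and $r\ge1$, the coefficient of $u^n$ in
$\big(\sum_{k\ge0}(f_a\otimes t^k)u^{-k-1}\big)^rv$ vanishes if
$n<-\sum_{j:\,a_j=a}\min(r,\ell_j)$.

\item[(F2)] \cite{AK,DFK}, see also \cite{Ke}. Call a finitely supported array
$\vm=(m^a_i)_{i\ge1}$ of nonnegative integers a \emph{configuration} if all the
numbers
\begin{equation}\label{eq:vacancy}
  p^a_i=\sum_{j:\,a_j=a}\min(i,\ell_j)
  -\sum_{b,k}(\alpha_a,\alpha_b)\min(r_bi,r_ak)\,m^b_k
\end{equation}
are nonnegative. Then $\lambda(\vm)=\Lambda-\sum_{a,i} i\,m^a_i\alpha_a$ is dominant,
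and for certain integers $E(\vm)$,
\[
  \chi=\sum_{\vm}q^{E(\vm)}\prod_{a,i}\qbinom{p^a_i+m^a_i}{m^a_i}_q\;
  \ch V(\lambda(\vm)).
\]

\item[(F3)] \cite{FoL}. The module $W^{a,r_a\ell}$ is the Demazure module of level
$\ell$ attached to the coweight $\omega_a^\vee$. It is thus dual to the sections
of the $\ell$-th power of an ample line bundle on a Schubert variety of dimension
$d_a\ge1$ in the affine Grassmannian. In particular, the $W^{a,\ell}$ are all
concentrated in degree $0$ exactly when $a$ is cominuscule.
\end{itemize}

\begin{lem}\label{lem:KR}
\begin{enumerate}
\item There is $\nu=\nu(\g)$ such that $\g\otimes t^\nu\C[t]$ kills all KR modules.
\item For $e\le\ell$ there is a graded surjection $W^{a,\ell}\to W^{a,e}$ of
$\n^-[t]$-modules that preserves the generator. Moreover
$Q_{a,\ell}\asymp(\ell+1)^{d_a}$.
\item If $a$ is not cominuscule, the mean degree in $W^{a,\ell}$ is at least
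$c\ell$ for all large $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu$ be the height of the highest root. Then $\n^-\otimes t^\nu\C[t]$ lies in
the Lie algebra generated by the $f_b\otimes t^k$ with $k\ge1$. So the ideal
$\g\otimes t^\nu\C[t]$ kills $v$, and hence the module.

The graded dual of $U(\n^-[t])$ is a polynomial ring that contains all
$(W^{a,\ell})^*$. The defining relations give maps
$W^{a,\ell+\ell'}\to W^{a,\ell}\otimes W^{a,\ell'}$, so
$(W^{a,\ell})^*\cdot(W^{a,\ell'})^*\subset(W^{a,\ell+\ell'})^*$. All these spaces
contain $1$, so they increase with $\ell$. With (F3) this proves (2). For (3) choose
a homogeneous $f\in(W^{a,\ell_0})^*$ of positive degree and let
$k=\lfloor\ell/2\ell_0\rfloor$. The subspace $f^k\,(W^{a,\ell-k\ell_0})^*$ of
$(W^{a,\ell})^*$ lies in degrees at least $k$ and has dimension at least
$cQ_{a,\ell}$.
\end{proof}

\subsubsection{Global modules}

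Let $V_j$ $(j\in S)$ be highest weight modules killed by $\g\otimes t^\nu\C[t]$.
Choose $e_j$ such that every product of more than $e_j$ elements of $\n^-[t]$ kills
$V_j$. The top degree $\tau_j$ of $V_j$ is at most $\nu e_j$. For a KR module we can
take $e_j\le C\ell_j$.

Put $R_S=\C[z_j:j\in S]$ with $\deg z_j=1$, and $V_S=\bigotimes_{j\in S}V_j$. Let
$\g[t]$ act on $V_S\otimes R_S$ as above, with $z_j$ in place of $\zeta_j$. We define
the graded module
\[
  \M_S=R_S\,U(\g[t])\,v\subset V_S\otimes R_S .
\]
Note that $\M_{\{j\}}=V_j[z_j]$, and that $F_d$ is the image of $(\M_S)_{\le d}$
under $z_j\mapsto\zeta_j$. A \emph{cut} of $S$ is a partition into two blocks
$S',S''$.

\begin{lem}\label{lem:separate}
For a cut let $\Delta=\prod_{i\in S',j\in S''}(z_i-z_j)$ and $e=\sum_{i\in S'}e_i$.
Then
\[
  \Delta^{2\nu e}\,(\M_{S'}\otimes\M_{S''})\subset\M_S\subset\M_{S'}\otimes\M_{S''}.
\]
\end{lem}

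\begin{proof}
The second inclusion is clear. Let $P'=\prod_{i\in S'}(t-z_i)^\nu$, and define $P''$
likewise. Each $(z_i-z_j)^{2\nu}$ lies in the ideal $((t-z_i)^\nu,(t-z_j)^\nu)$.
Multiplying these memberships gives $\Delta^{2\nu}=G'P'+G''P''$ with
$G',G''\in R_S[t]$. The element $x\otimes fG''P''$ acts as
$\Delta^{2\nu}(x\otimes f)$ on the factors in $S'$ and as zero on the others.
Applying at most $e$ such elements to $v$ shows that
$\Delta^{2\nu e}\M_{S'}\otimes v_{S''}\subset\M_S$. Finally
$\M_{S'}\otimes v_{S''}$ generates $\M_{S'}\otimes\M_{S''}$ over $\g[t]$ and $R_S$.
\end{proof}

\begin{lem}\label{lem:free}
For KR modules, $\M_S$ is free over $R_S$, and $\M_S/(z)\M_S$ is the fusion product.
There is an integer $C_0=C_0(\g)$ such that, for every cut $\gamma=\{S',S''\}$,
\begin{equation}\label{eq:cut}
  f_\gamma\,(\M_{S'}\otimes\M_{S''})\subset\M_S,\qquad
  f_\gamma=\prod_{i\in S',\,j\in S''}(z_i-z_j)^{C_0\min(\ell_i,\ell_j)} .
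\end{equation}
\end{lem}

\begin{proof}
We check the relations (F1) modulo $(z)\M_S$, where $(z)$ is the ideal of all $z_j$.
Those for $\n^+[t]$ and $\h[t]$ are clear. Writing $f_a^{(j)}$ for $f_a$ acting on the
$j$-th factor, we have
\[
  \Big(\sum_k(f_a\otimes t^k)u^{-k-1}\Big)^rv
  =\Big(\sum_{j:\,a_j=a}\frac{f_a^{(j)}}{u-z_j}\Big)^rv .
\]
This becomes a polynomial in $u$ after multiplication by
$\prod_{j:\,a_j=a}(u-z_j)^{\min(r,\ell_j)}$. Reducing modulo $(z)\M_S$ gives the
remaining relations. Hence $\M_S/(z)\M_S$ is a quotient of the fusion product, and
$\M_S$ has at most $\dim V_S$ homogeneous generators. By Lemma \ref{lem:separate} its
rank is $\dim V_S$. The first claim follows.

A free module is the intersection of its localizations at primes of height one, so we
may check \eqref{eq:cut} at such a prime. If it contains no $z_i-z_j$ with $i\in S'$
and $j\in S''$, Lemma \ref{lem:separate} gives the claim. Otherwise the prime is
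$(z_i-z_j)$, and the same lemma shows that $\M_S$ agrees there with
$\M_{\{i,j\}}\otimes\bigotimes_{l\ne i,j}V_l[z_l]$. Now apply the lemma to the pair
$\{i,j\}$, with the factor of smaller level as $S'$.
\end{proof}

\subsubsection{The probabilistic setup}

We use two models for $D$. The first applies to all fusion products.

\begin{lem}\label{lem:product}
Let $B_j$ be a basis of the highest weight module $V_j$. The variables $D_S$ can be
realized on $\prod_jB_j$, with the uniform measure, in such a way that $D_S$ depends
only on the coordinates in $S$ and
\[
  0\le D_S-D_{S\setminus j}\le\delta_j\qquad(j\in S).
\]
One can take $\delta_j=2\nu e_j|S|$ in general, and
$\delta_j=\tau_j+C_0\sum_{i\in S\setminus j}\min(\ell_i,\ell_j)$ for KR modules.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:separate} or \eqref{eq:cut} to the cut $\{j\},S\setminus j$, and
specialize $z$ to $\zeta$. With $F'$ the filtration for $S\setminus j$, this gives
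\[
  V_j\otimes F'_{d-\delta_j}\subset F_d\subset V_j\otimes F'_d .
\]
Order each $B_j$ and order the product bases lexicographically. For a subspace $H$ let
$\lead H$ be the set of leading basis vectors of its elements. Then
$|\lead H|=\dim H$ and $\lead(V_j\otimes H')=B_j\times\lead H'$. So
$D_S(b)=\min\{d:b\in\lead F_d\}$ has the required law and satisfies the inequalities.
\end{proof}

Thus changing the $j$-th coordinate changes $D$ by at most $\delta_j$. Revealing the
coordinates one at a time gives a martingale with increments bounded by the
$\delta_j$, whence
\begin{equation}\label{eq:azuma}
  \log\E\,e^{\theta(D-\mu)}\le\sum_j\min\big(|\theta|\delta_j,\ \theta^2\delta_j^2\big)
  \qquad(\theta\in\mathbf R).
\end{equation}

The second model is for KR modules. For real $y$ let $\Prob_y$ be the measure with
density proportional to $e^{(y,\wt)}$. By (F2), $(D,\wt)$ is generated under
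$\Prob_y$ as follows. Choose a configuration $\vm$ with probability proportional to
\begin{equation}\label{eq:mixing}
  \prod_{a,i}\binom{p^a_i+m^a_i}{m^a_i}\cdot\ch V(\lambda(\vm))(y).
\end{equation}
Given $\vm$, draw $\wt$ from the tilted weights of $V(\lambda(\vm))$, and let $D$ be
$E(\vm)$ plus a sum of variables $\Inv_{p^a_i,m^a_i}$, independent of each other and
of $\wt$.

\subsection{General asymptotic considerations}

Recall $k_j$ and $s$ from the introduction. The $k_j$ are nonincreasing,
$\tau_j\le Ck_j$, and $\min(\ell_i,\ell_j)=\min(k_i,k_j)$ for $i\ne j$. By Lemma
\ref{lem:product},
\begin{equation}\label{eq:range}
  0\le D_B\le C|B|^2k_{\min B}.
\end{equation}
Put $A_i=\sum_{j\ge i}k_j$ and $A=A_1$. Then
\begin{equation}\label{eq:hardy}
  \sum_iA_i^2\le4s^2,\qquad A_{J+1}\le s/\sqrt J,\qquad A\le3k_1^{1/3}s^{2/3}.
\end{equation}
The first inequality is \cite[Theorem 331]{HLP} and the second is Cauchy--Schwarz.
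The third follows from $A\le Jk_1+A_{J+1}$ with $J=\lceil(s/k_1)^{2/3}\rceil$.

\subsubsection{Cumulants}

Define the connected parts $U_B$ by
\begin{equation}\label{eq:connected}
  \chi_S=\sum_\pi\prod_{B\in\pi}U_B,
\end{equation}
where $\pi$ runs through the set partitions of $S$.

\begin{prp}\label{prp:connected}
Let $b=|B|$. Then $U_B=(1-q)^{b-1}H_B$, where $H_B$ is a polynomial in $q$. At $y=0$
the absolute values of its coefficients sum to at most
$C_b\dim V_B\prod_{j\in B\setminus\min B}k_j$.
\end{prp}

\begin{proof}
We may assume $b\ge2$ and relabel $B$ as $\{1,\dots,b\}$, keeping the order. For a set
$\Gamma$ of cuts let $\pi(\Gamma)$ be their common refinement, with
$\pi(\emptyset)=\{B\}$, and put $\M_\Gamma=\bigotimes_{S\in\pi(\Gamma)}\M_S$. These
modules are free of rank $\dim V_B$ over $R=R_B$, and they increase with $\Gamma$. Let
$\K$ be the complex with $\K^p=\bigoplus_{|\Gamma|=p}\M_\Gamma$ whose differential is
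the alternating sum of the inclusions. By M\"obius inversion in \eqref{eq:connected}
and the crosscut theorem \cite[Corollary 3.9.4]{St},
\[
  U_B=\sum_\Gamma(-1)^{|\Gamma|}\prod_{S\in\pi(\Gamma)}\chi_S .
\]
By Lemma \ref{lem:free}, the graded Euler characteristic of $\K/z_1\K$ is therefore
$U_B/(1-q)^{b-1}$. It suffices to bound the total dimension of its cohomology.

Applying \eqref{eq:cut} to each block gives
$f_\gamma\M_{\Gamma\cup\gamma}\subset\M_\Gamma$. With the Koszul signs these maps form a
homotopy from $f_\gamma$ to zero on $\K$. So every element of the ideal generated by the
$f_\gamma$ acts as zero on the cohomology of $\K/\mathfrak a\K$, for every ideal
$\mathfrak a$.

For $2\le j\le b$ let $I_j$ be generated by those $f_\gamma$ for which one block of
$\gamma$ lies in $\{j,\dots,b\}$. They have degree at most $C_0b^2k_j$. At a common zero,
each of $z_j,\dots,z_b$ equals one of $z_1,\dots,z_{j-1}$. Indeed, if $z_i$ does not,
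then $f_\gamma\ne0$ for the cut with block $\{l:z_l=z_i\}$. Hence $(z_1)+I_j$ has height
at least $b-j+2$. By prime avoidance we can successively choose homogeneous
$g_j\in I_j$ of degree $C_0b^2k_j$ such that $z_1,g_b,\dots,g_2$ is a regular sequence.

The long exact sequences for multiplication by $g_b,\dots,g_2$ now give injections
\[
  H(\K/z_1\K)\hookrightarrow H(\K/(z_1,g_b)\K)\hookrightarrow\cdots
  \hookrightarrow H(\K/(z_1,g_b,\dots,g_2)\K).
\]
The terms of the last complex have total dimension
$C_b\dim V_B\prod_{j\ge2}\deg g_j$.
\end{proof}

Write $\log\chi(y,\theta)=\sum_{n\ge0}\kappa_n(y)\theta^n/n!$. For real $y$ and $n\ge1$,
the number $\kappa_n(y)$ is the $n$-th cumulant of $D$ under $\Prob_y$.

\begin{prp}\label{prp:cumulants}
We have $\kappa_n=\sum_{1\le|T|\le n+1}\kappa_{n,T}$, where $\kappa_{n,T}$ depends only on
the factors indexed by $T$. It is holomorphic in $y$ near every real point. For $n\ge1$
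and $i=\min T$,
\begin{equation}\label{eq:tree}
  |\kappa_{n,T}(0)|\le C_n\,k_i^{\,n+1-|T|}\prod_{j\in T\setminus i}k_j .
\end{equation}
In particular $|\kappa_n(0)|\le C_n\sum_iA_i^n\le C_nA^{n-2}s^2$ for $n\ge2$.
\end{prp}

\begin{proof}
The terms with $|T|=1$ come from $\log\chi_{\{j\}}$ and are bounded by \eqref{eq:range}.
For $|B|\ge2$ put $u_B=U_B/\prod_{j\in B}\chi_{\{j\}}$. By Proposition
\ref{prp:connected}, $u_B=O(\theta^{|B|-1})$. By the same proposition and
\eqref{eq:range}, its coefficient of $\theta^n$ at $y=0$ obeys the bound \eqref{eq:tree}
with $T=B$.

By \eqref{eq:connected}, $\chi/\prod_j\chi_{\{j\}}$ is the sum of $\prod u_B$ over all
families of disjoint blocks. Expand its logarithm as a power series in the $u_B$, regarded
as indeterminates. The coefficient of a monomial $u_{B_1}\cdots u_{B_l}$ can be computed
by setting all other indeterminates to zero. So it does not depend on the other factors,
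and it vanishes unless the blocks form a connected hypergraph, since otherwise the sum
factorizes. For $|T|\ge2$ let $\sum_n\kappa_{n,T}\theta^n/n!$ be the sum of the terms whose
blocks have union $T$.

For such a monomial, join $\min B_h$ to each other element of $B_h$, for every $h$, and give
the edge $\{j,j'\}$ the weight $\min(k_j,k_{j'})$. This is a connected multigraph on $T$
with $E=\sum_h(|B_h|-1)\ge|T|-1$ edges. The monomial is $O(\theta^E)$, and its coefficient
of $\theta^n$ at $y=0$ is at most $C_nk_i^{n-E}$ times the product of the weights. Choose a
spanning tree rooted at $i$. Bound the weight of a tree edge by $k_j$, where $j$ is its
endpoint farther from the root, and all other weights by $k_i$. This gives \eqref{eq:tree}.
Finally, the sets $T$ with $\min T=i$ contribute at most $C_nA_i^n$, and \eqref{eq:hardy}
applies.
\end{proof}

\subsubsection{The variance}

We now show that the upper bound $\sigma\le Cs$ is sharp. Write
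$v(W,W',W'')=\kappa_{2,T}(0)$ for a set $T$ of three factors $W,W',W''$.

\begin{lem}\label{lem:cubic}
For any KR modules $W_1,\dots,W_N$ of levels $\ell_1\ge\dots\ge\ell_N$,
\[
  \mathcal Q:=\frac16\sum_{i,j,l=1}^Nv(W_i,W_j,W_l)\ \ge\ c\sum_jj^2\ell_j^2 .
\]
\end{lem}

\begin{proof}
Fix an integer $I$, to be chosen large. Let $M\to\infty$ and $h=\lfloor\sqrt M\rfloor$.
Consider the fusion product of $M$ copies of every $W_j$ and $2h$ further copies of every
$W^{a,i}$ with $1\le i\le I+1$. By Proposition \ref{prp:cumulants} its variance is
$(\mathcal Q+o(1))M^3$. We study the random configuration \eqref{eq:mixing} at $y=0$. Fix a
node $a$ and omit it from the notation.

\emph{Step 1.} Let $1\le i\le I$, and define $x_i$ by $1+x_i=Q_i^2/(Q_{i-1}Q_{i+1})$.
Replace $2h$ copies of $W^{a,i}$ by $h$ copies each of $W^{a,i-1}$ and $W^{a,i+1}$. This
lowers $p_i$ by $h$ and changes neither $\Lambda$ nor any other number \eqref{eq:vacancy}.
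The reverse replacement raises $p_i$ by $h$. Comparing dimensions in (F2), we get
\begin{align*}
  \E\Big[1_{\{p_i\ge h\}}\prod_{l=0}^{h-1}\frac{p_i-l}{p_i+m_i-l}\Big]&=(1+x_i)^{-h},\\
  \E\Big[\prod_{l=1}^{h}\frac{p_i+m_i+l}{p_i+l}\Big]&\le(1+x_i)^{h}.
\end{align*}
The first formula shows that $x_i\ge0$. Let $\varepsilon>0$. By Markov's inequality, with
probability tending to one we have $m_i\le(x_i+\varepsilon)(p_i+h)$, and also
$m_i\ge(x_i-\varepsilon)(p_i-h)$ if $p_i>h$. As $p_i=O(M)$ and $h=o(M)$, it follows that
$(m_i-x_ip_i)/M\to0$ in probability. (For random crystal paths a limit shape of this kind is
studied in \cite{KLO}.)

Pass to a subsequence along which the $p_i/M$ converge jointly in distribution to variables
$P_i\ge0$, and put $P_0=0$. The terms with $b\ne a$ in \eqref{eq:vacancy} are concave in $i$.
So, if $W^{a,i}$ occurs $n_i$ times among the $W_j$,
\begin{equation}\label{eq:super}
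  2P_i-P_{i-1}-P_{i+1}\ge n_i-2x_iP_i\qquad(1\le i\le I).
\end{equation}
The variance of $D$ is at least the mean of its variance given $\vm$. Hence
\begin{equation}\label{eq:Qlower}
  \mathcal Q\ge\frac1{12}\,\E\sum_a\sum_{i\le I}x^a_i(P^a_i)^3 .
\end{equation}

\emph{Step 2.} The numbers $\Delta_i=\log(Q_{i+1}/Q_i)$ are nonincreasing, because
$\Delta_{i-1}-\Delta_i=\log(1+x_i)$. Together with $Q_i\asymp(i+1)^{d_a}$ this gives
$\Delta_i\asymp1/(i+1)$. So there is an integer $K=K(\g)\ge2$ such that, for all $L\ge1$,
\begin{equation}\label{eq:xsum}
  \sum_{L\le i<KL}x_i\ge\frac cL,\qquad\sum_{i>\lfloor L/2\rfloor}x_i\le\frac CL .
\end{equation}
Take $I=2K\ell_1$. Let $L\le\ell_1$ be a power of $2$, and put $\alpha=\lfloor L/2\rfloor$,
$\beta=2KL$,
\[
  n_{a,L}=\sum_{L\le i<2L}n_i,\qquad\Theta=\sum_{\alpha<i<\beta}x_iP_i .
\]
The Green function of the interval $[\alpha,\beta]$ is
$(\min(i,j)-\alpha)(\beta-\max(i,j))/(\beta-\alpha)$. It is at most $2KL$, and at least $L/4$
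for $i,j\in[L,KL)$. By \eqref{eq:super} and the maximum principle,
\[
  P_i\ge\tfrac14Ln_{a,L}-4KL\,\Theta\qquad(L\le i<KL).
\]
If $\Theta\le n_{a,L}/32K$, these $P_i$ are at least $Ln_{a,L}/8$, and \eqref{eq:xsum} gives
$\Theta\ge c\,n_{a,L}$. So this bound holds in any case. H\"older's inequality and
\eqref{eq:xsum} now give
\[
  \sum_{\alpha<i<\beta}x_iP_i^3\ge c\,n_{a,L}^3L^2 .
\]
Each $i$ lies in boundedly many of these intervals. By \eqref{eq:Qlower},
$\mathcal Q\ge c\sum_L\bar n_L^3L^2$, where $\bar n_L=\sum_an_{a,L}$ and $L$ runs through the
powers of $2$.

Let $N_L=\sum_{L'\ge L}\bar n_{L'}$ be the number of levels that are at least $L$. The sequence
$L^{2/3}N_L$ is the convolution of $L^{2/3}\bar n_L$ with a summable geometric sequence.
Therefore
\[
  \sum_jj^2\ell_j^2\le4\sum_LN_L^3L^2\le C\sum_L\bar n_L^3L^2 .\qedhere
\]
\end{proof}

The next lemma covers the case of a few dominant factors.

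\begin{lem}\label{lem:few}
For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that $k_1\ge\varepsilon s$ implies
$\sigma\ge c_\varepsilon s$.
\end{lem}

\begin{proof}
By Proposition \ref{prp:cumulants}, $\mu=\sum_i\mu_i+\sum_{i<l}\mu_{il}$, where
$0\le\mu_i\le C\ell_i$ and $|\mu_{il}|\le C\min(\ell_i,\ell_l)$. Moreover $\mu_{il}>0$. Indeed,
$\mu_{il}\dim V_{\{i,l\}}$ is the degree of the determinant of the inclusion
$\M_{\{i,l\}}\subset\M_{\{i\}}\otimes\M_{\{l\}}$, and this inclusion is proper in degree $0$.

Let $j=2$ if $a_1$ is cominuscule, and $j=1$ otherwise, so that $\ell_j=k_1$. We claim that
\begin{equation}\label{eq:meangap}
  \mu_j+\mu_{12}\ge ck_1 .
\end{equation}
For $j=1$ this follows from Lemma \ref{lem:KR}(3) if $\ell_1$ is large, and from $\mu_{12}>0$ in
the finitely many other cases. For $j=2$ the left side is the mean degree in $W_1\ast W_2$. Let
$\lambda_1,\lambda_2$ be the two highest weights, and let $\Cas(\lambda)$ be the Casimir
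eigenvalue of $V(\lambda)$. The average Casimir eigenvalue on $W_1\otimes W_2$ is the sum of the
averages on the factors. So it is at most
$\Cas(\lambda_1+\lambda_2)-2(\lambda_1,\lambda_2)$, and $(\lambda_1,\lambda_2)\ge c\ell_1\ell_2$.
On the other hand, the part of degree $d$ is $U(\n^-)U(t\n^-[t])_dv$. If $V(\lambda)$ occurs in
it, then $\lambda_1+\lambda_2-\lambda$ has height at most $Cd$, and so
$\Cas(\lambda_1+\lambda_2)-\Cas(\lambda)\le C\ell_1d$. Averaging proves \eqref{eq:meangap}.

Now lower the level of the $j$-th factor to $e=\lfloor\delta k_1\rfloor$, where $0<\delta<1$. Let
$D'$ be the degree in the new product and $\mu'$ its mean. By \eqref{eq:meangap} and
\eqref{eq:hardy},
\[
  \mu-\mu'\ge ck_1-C\Big(e+\sum_{i\ne j}\min(e,\ell_i)\Big)
  \ge ck_1-C\big((J+1)\delta k_1+s/\sqrt J\big).
\]
Choosing first $J$ and then $\delta$ in terms of $\varepsilon$, we get $\mu-\mu'\ge ck_1/2$. The
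surjection of Lemma \ref{lem:KR}(2) maps each $F_d$ onto the corresponding space of the new
product. Hence $\Prob(D\le d)\ge\rho\,\Prob(D'\le d)$ for all $d$, where
$\rho=Q_{a_j,e}/Q_{a_j,\ell_j}\ge c_\delta$. It follows that
$\sigma\ge\E(\mu-D)_+\ge\rho\,\E(\mu-D')_+\ge\rho(\mu-\mu')$.
\end{proof}

\begin{prp}\label{prp:variance}
We have $\sigma\asymp s$.
\end{prp}

\begin{proof}
Proposition \ref{prp:cumulants} gives the upper bound. Let $\mathcal Q$ be the sum in Lemma
\ref{lem:cubic} for $W_2,\dots,W_N$. The difference $\sigma^2-\mathcal Q$ consists of the terms
$\kappa_{2,T}(0)$ with $|T|\le2$ or $1\in T$, and of the terms of $\mathcal Q$ with a repeated
index. By \eqref{eq:tree} it is at most $CA^2$ in absolute value. Thus $\sigma^2\ge cs^2-CA^2$.
This suffices if $A/s$ is below a small constant. Otherwise $k_1/s$ is bounded below by
\eqref{eq:hardy}, and Lemma \ref{lem:few} applies.
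\end{proof}

\subsection{Unrestricted weight}

We first allow arbitrary levels.

\begin{prp}\label{prp:criterion}
Along a sequence of fusion products of KR modules, $D$ is asymptotically normal if and only if
$k_1/s\to0$.
\end{prp}

\begin{proof}
By Propositions \ref{prp:cumulants} and \ref{prp:variance}, and by \eqref{eq:hardy},
\begin{equation}\label{eq:cumbound}
  |\kappa_n(0)|/\sigma^n\le C_n(k_1/s)^{(n-2)/3}\qquad(n\ge3).
\end{equation}
So the condition is sufficient.

Suppose that $D$ is asymptotically normal and that $k_1\ge\varepsilon s$ along a subsequence. All
moments of $X=(D-\mu)/s$ are bounded, so its cumulants of order $n\ge3$ tend to $0$. For $J\ge2$
let $X_J$ be the centered degree in the product of the first $\min(J,N)$ factors, divided by $s$.
By \eqref{eq:tree} and \eqref{eq:hardy}, for $n\ge3$ the $n$-th cumulants of $X$ and $X_J$ differ
by at most
\[
  C_ns^{-n}A_{J+1}\sum_iA_i^{n-1}\le C_nJ^{-1/2}.
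\]
Proposition \ref{prp:variance}, applied to the shorter product, gives
$\Var X_J\ge c\varepsilon^2$. In Lemma \ref{lem:product} we can take $\delta_j=C(jk_j+A_j)$ for
every $J$, and $\sum_j\delta_j^2\le Cs^2$.

Pass to a subsequence along which $\delta_j/s\to\gamma_j$ for all $j$, and along which each $X_J$
converges in distribution to some $Y_J$. Then $\sum_j\gamma_j^2<\infty$. Let $Y$ be a limit point of
the $Y_J$ as $J\to\infty$. Cumulants of each order are uniformly bounded, so they pass to these
limits. Thus $Y$ has variance at least $c\varepsilon^2$ and no higher cumulants, and so it is a
nondegenerate Gaussian. But \eqref{eq:azuma} gives
\[
  \log\E\,e^{\theta Y}\le\sum_j\min(|\theta|\gamma_j,\theta^2\gamma_j^2)=o(\theta^2)
  \qquad(\theta\to\infty),
\]
a contradiction.
\end{proof}

For the rest of this section the levels are at most $\bar\ell$ and $N\to\infty$. The real vector $y$
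satisfies $|y|\le K$, and constants may depend on $\bar\ell$ and $K$. By Proposition
\ref{prp:cumulants}, $\kappa_n$ is a sum of $O(N^{n+1})$ functions taken from a finite list. Hence
\begin{equation}\label{eq:analytic}
  \kappa_n\text{ and its derivatives of any fixed order are }O(N^{n+1})
\end{equation}
in a fixed complex neighborhood of the ball $|y|\le K$.

\begin{lem}\label{lem:smooth}
Let $X$ be $D$ plus a function of $\wt$. Let $\mathcal E$ be an event that is determined by $\wt$ and
has $\Prob_y(\mathcal E)\ge N^{-K}$. Then, for large $N$, the law of $X$ under
$\Prob_y(\,\cdot\mid\mathcal E)$ satisfies \eqref{eq:envelope} and has variance at least $cN^3$.
\end{lem}

\begin{proof}
Every configuration has $\sum_{a,i}i\,m^a_i\le CN$ and $p^a_i\le CN$. In particular there are at
most $e^{C\sqrt N}$ configurations. The weights \eqref{eq:mixing} are Weyl invariant in $y$, so in
estimating them we may take $y$ dominant. Their sum is
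$\prod_j\chi_{\{j\}}(y,0)\ge e^{(y,\Lambda)}(1+c)^N$, while
$\ch V(\lambda(\vm))(y)\le N^Ce^{(y,\Lambda)}$. So, outside an event of probability $Ce^{-cN}$,
\[
  \sum_{a,i}\log\binom{p^a_i+m^a_i}{m^a_i}\ge c_1N .
\]
The inequality $\binom{p+m}{m}u^m(1-u)^p\le1$ with $u=i^{-2}$ bounds a term with $i\ge2$ by
$2m^a_i\log i+2p^a_i/i^2$. Hence the terms with $i>I$ contribute at most $CN(\log I)/I$, which is less
than $c_1N/2$ for a constant $I$. One of the remaining terms is then at least $cN$. For this term,
$p=p^a_i$ and $m=m^a_i$ are both at least $cN$. The exceptional event stays exponentially small after
conditioning on $\mathcal E$.

Conditioning on $\vm$ and $\wt$ now gives the variance bound. It also reduces \eqref{eq:envelope} to the
same estimate for $\Inv_{p,m}$ with $p,m\asymp N$. This estimate is known (cf.\ \cite{CJZ}), and we
include a short proof. Let $\theta\ne0$, $n=p+m$ and $h=\min(\lfloor n/4\rfloor,\lceil1/|\theta|\rceil)$.
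Choose at least $n/4$ disjoint pairs of positions at distance $h$. Condition on the unordered content of
each pair and on all other letters. The pairs with two different letters are then oriented independently
and uniformly, and reversing one changes the number of inversions by $h$. If there are $Z$ such pairs, then
\[
  |\E\,e^{i\theta\Inv_{p,m}}|\le\E\,|\cos(h\theta/2)|^Z .
\]
We have $Z\ge cN$ outside an event of probability $Ce^{-cN}$. This holds for independent letters with
frequency $m/n$, and conditioning on the number of ones costs a factor of at most $n+1$. Since
$c\min(N|\theta|,1)\le h|\theta|\le\pi$, the estimate follows.
\end{proof}

\begin{prp}\label{prp:unrestricted}
Let $\eta=\eta_N$ satisfy $|\eta|\le KN$ and $(\eta,\alpha)\in\Z$ for all roots $\alpha$. Then
$X=D+(\eta,\wt)$ has variance of order $N^3$ and satisfies the local limit theorem.
\end{prp}

\begin{proof}
The cumulant generating function of $X$ is, up to a constant, $\sum_n\kappa_n(\theta\eta)\theta^n/n!$. By
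\eqref{eq:analytic} its $n$-th cumulant is $O(N^{n+1})$. Lemma \ref{lem:smooth} gives $\Var X\ge cN^3$, so
$X$ is asymptotically normal. The same lemma gives \eqref{eq:envelope}.
\end{proof}

\subsection{The restricted case}\label{sec:restricted}

Let $\Pi$ be the convex hull of the Weyl orbit of $\Lambda$. Fix $\varepsilon>0$, and let
$\xi=\xi_N\in(1-\varepsilon)\Pi$ be congruent to $\Lambda$ modulo the root lattice. For real $y$ we have
\[
  \kappa_0(y)-(y,\xi)\ge\varepsilon\max_{\lambda\in\Pi}(y,\lambda)\ge c\varepsilon N|y|,
\]
and $\kappa_0(0)\le CN$. So this strictly convex function attains its minimum at a point $y=y(\xi)$ with
$|y|\le K$, where $K$ depends on $\varepsilon$ and $\bar\ell$. At this point $\E_y\wt=\xi$. Put
\begin{equation}\label{eq:stringmoments}
\begin{gathered}
  H=\nabla^2\kappa_0(y),\qquad b=\nabla\kappa_1(y),\\
  \mu_\xi=\kappa_1(y),\qquad\sigma_\xi^2=\kappa_2(y)-(b,H^{-1}b).
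\end{gathered}
\end{equation}
The differences of the weights of each $W_j$ generate the root lattice. So the eigenvalues of $H$ are of
order $N$.

\begin{prp}\label{prp:restricted}
We have $\sigma_\xi^2\asymp N^3$. Given $\wt=\xi$, the degree has mean $\mu_\xi+o(N^{3/2})$ and variance
$(1+o(1))\sigma_\xi^2$, and it satisfies the local limit theorem.
\end{prp}

\begin{proof}
The conditional law is the same under $\Prob$ and under $\Prob_y$. By \eqref{eq:analytic} we may pass to
subsequences and assume that $H/N\to H_0$, $b/N^2\to b_0$ and $\kappa_2(y)/N^3\to v_0$. Put
$Z=(D-\mu_\xi)/N^{3/2}$ and
\[
  \Phi_n(\varphi)=\E_y\big[Z^ne^{i(\varphi,\wt-\xi)}\big].
\]
Then $\E_y[Z^n1_{\{\wt=\xi\}}]$ is the average of $\Phi_n$ over the torus dual to the root lattice.

Fix a small $\varphi_0>0$. If $\varphi$ has distance at least $\varphi_0$ from the origin of the torus, then
$|\chi_{\{j\}}(y+i\varphi,0)|\le(1-c)\chi_{\{j\}}(y,0)$ for all $j$. Differentiate \eqref{eq:connected} at
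most $n$ times at $\theta=0$. By Proposition \ref{prp:connected} only partitions with $\sum_B(|B|-1)\le n$
contribute. This leaves polynomially many terms, each containing at least $N-3n$ of the factors
$\chi_{\{j\}}(y+i\varphi,0)$. So $\Phi_n(\varphi)$ is exponentially small in $N$.

For $|\varphi|\le\varphi_0$, the logarithm of $\sum_n\Phi_n(\varphi)\theta^n/n!$ is the formal series
\[
  \kappa_0(y+i\varphi)-\kappa_0(y)-i(\varphi,\xi)
  +\theta\,\frac{\kappa_1(y+i\varphi)-\kappa_1(y)}{N^{3/2}}
  +\sum_{n\ge2}\frac{\kappa_n(y+i\varphi)}{N^{3n/2}}\frac{\theta^n}{n!}.
\]
Put $\varphi=w/\sqrt N$. By \eqref{eq:analytic} and Taylor's formula,
$|\Phi_n|\le C_n(1+|w|)^ne^{-c|w|^2}$, and for fixed $w$ the series converges coefficientwise to
\[
  -\tfrac12(w,H_0w)+i\theta(b_0,w)+\tfrac12v_0\theta^2 .
\]
We integrate over $w$ and use dominated convergence. The case $n=0$ shows that $\Prob_y(\wt=\xi)$ has order
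$N^{-\dim\h/2}$. The other cases show that the conditional moments of $Z$ converge to those of a centered
Gaussian with variance $v_0-(b_0,H_0^{-1}b_0)$. By Lemma \ref{lem:smooth} this variance is at least $c$, and
\eqref{eq:envelope} holds.
\end{proof}

\section{Interpretation in terms of fusion and Demazure modules}\label{sec:interpretation}

\subsection{Fusion modules}

The law of $D$ is the normalized basic specialization, and its law given $\wt=\xi$ is the normalized string
function of $\xi$.

\begin{thm}\label{thm:criterion}
Let $\g$ be simple. Consider fusion products $W^{a_1,\ell_1}\ast\cdots\ast W^{a_N,\ell_N}$ with $N\ge2$ and
$\ell_1\ge\dots\ge\ell_N\ge1$. Put $k_j=\ell_j$, except that $k_1=\ell_2$ if $a_1$ is cominuscule, and let
$s^2=\sum_jj^2k_j^2$.
\begin{enumerate}
\item The variance of the basic specialization lies between $cs^2$ and $Cs^2$, with constants that depend
only on $\g$.
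\item Along any sequence of such products, the basic specialization is asymptotically normal if and only if
$k_1/s\to0$.
\item The mean and the variance are determined by the products of at most two and three factors:
\begin{align*}
  \mu&=\sum_{|T|\le2}\ \sum_{S\subset T}(-1)^{|T\setminus S|}\,\E D_S,\\
  \sigma^2&=\sum_{|T|\le3}\ \sum_{S\subset T}(-1)^{|T\setminus S|}\Var D_S .
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
Parts (1) and (2) are Propositions \ref{prp:variance} and \ref{prp:criterion}. Part (3) follows from
Proposition \ref{prp:cumulants} by inclusion and exclusion.
\end{proof}

For example, for $\mathfrak{sl}_2$ the product $(\C^{\ell+1})^{\ast2}\ast(\C^2)^{\ast N}$ is asymptotically
normal exactly when $\ell=o(N^{3/2})$. The products of two and three copies of $\C^2$ have basic
specializations $3+q$ and $4+2q+2q^2$. So for $(\C^2)^{\ast N}$ part (3) gives
\[
  \sigma^2=\tfrac3{16}\tbinom N2+\tfrac18\tbinom N3=\tfrac1{96}N(N-1)(2N+5),
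\]
in agreement with \cite{BK}.

\begin{thm}\label{thm:basic}
Let the levels be bounded and $N\to\infty$. Then the basic specialization satisfies the local limit theorem
\eqref{eq:llt}. More generally, so does $D+(\eta,\wt)$ for integral coweights $\eta=O(N)$. Its mean is $\mu$
and its variance is $\sigma^2+\Var(\eta,\wt)\asymp N^3$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prp:unrestricted}. By Weyl invariance $\E(\wt\mid D)=0$, which gives the mean and the
variance.
\end{proof}

\begin{thm}\label{thm:strings}
Let the levels be bounded, $\varepsilon>0$ and $N\to\infty$. Then, uniformly in $d\in\Z$ and in the weights
$\xi\in(1-\varepsilon)\Pi$ congruent to $\Lambda$ modulo the root lattice,
\[
  \sqrt{2\pi}\,\sigma_\xi\,\frac{\dim\F^d_\xi}{\dim\F_\xi}
  =e^{-(d-\mu_\xi)^2/2\sigma_\xi^2}+o(1),
\]
with $\mu_\xi$ and $\sigma_\xi^2\asymp N^3$ as in \eqref{eq:stringmoments}. If $|\xi|=o(N^{3/4})$, in particular
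for the central string functions, one may replace $\mu_\xi,\sigma_\xi$ by $\mu,\sigma$.
\end{thm}

\begin{proof}
Proposition \ref{prp:restricted} holds for every sequence $\xi_N$, and hence uniformly. By Weyl invariance all
$\nabla\kappa_n$ vanish at $0$. So $y=O(|\xi|/N)$, and \eqref{eq:analytic} gives $\mu_\xi=\mu+O(|\xi|^2)$ and
$\sigma_\xi^2=\sigma^2+O(N|\xi|^2)$.
\end{proof}

We now compare with \cite{KS}. Let $\g=\mathfrak{sl}_2$ and
$\F=(\C^2)^{\ast L_1}\ast\cdots\ast(\C^{m+1})^{\ast L_m}$, with $N=\sum_iL_i$ factors. By the character formula
of \cite{FF}, the $q$-supernomials in the normalization of \cite{KS} are
\[
  \tilde T(\vL,a)(q)=\sum_d\dim\F^d_{\Lambda-a\alpha_1}\,q^{aN-d}.
\]
Their string functions are thus reflected translates of ours. Their basic specialization
$\sum_a\tilde T(\vL,a)(q)$ is the law of $N(\omega_1,\Lambda)-D-(N\omega_1,\wt)$.

\begin{cor}\label{cor:conjectures}
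Conjectures 3.3, 3.4 and 4.5 of \cite{KS} hold, the first two with the Gaussian normalized as in \eqref{eq:llt}.
The hypothesis that the proportions of the factors converge is not needed.
\end{cor}

\begin{proof}
Conjecture 3.3 is Theorem \ref{thm:basic} with $\eta=N\omega_1$. Conjecture 3.4 is Theorem \ref{thm:strings} with
$\xi$ bounded. Conjecture 4.5 concerns the symmetric powers of $\mathfrak{sl}_r$. These are the modules
$W^{1,\ell}$, so both theorems apply, and they give the local form of the conjecture.
\end{proof}

\begin{rem}
The denominator $2\sigma^2(\mathbf a)$ in the covariance matrix of \cite[Theorem 3.2]{KS} should read
$4\sigma^2(\mathbf a)$. For $m=1$ the printed value leads to a negative variance, while the corrected one gives
$N^3/48$, as does Theorem \ref{thm:strings}.
\end{rem}

For factors that are not KR modules we have the following.

\begin{thm}\label{thm:general}
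Let $V_1,\dots,V_N$ be taken from a fixed finite list of highest weight modules, for instance of irreducible
$\g$-modules, and let the parameters be arbitrary. Then
\[
  \Prob(|D-\mu|\ge x)\le2e^{-cx^2/N^3}\qquad(x\ge0),
\]
where $c$ depends only on the list. If all but $o(\sqrt N)$ of the factors are nontrivial KR modules, then $D$ is
asymptotically normal as $N\to\infty$, and $\sigma^2\asymp N^3$.
\end{thm}

\begin{proof}
Lemma \ref{lem:product} applies with $\delta_j\le CN$, and \eqref{eq:azuma} gives the inequality. By the same lemma,
deleting the $o(\sqrt N)$ exceptional factors changes $D$ pointwise by $o(N^{3/2})$. Theorem \ref{thm:criterion}
applies to the remaining product.
\end{proof}

\subsection{Demazure modules}

The $\g$-stable Demazure modules of the untwisted affine algebra of $\g$ are the modules $\mathcal D(\ell,\lambda)$,
indexed by a level $\ell\ge1$ and a dominant weight $\lambda$. Write
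$\lambda=\ell\sum_an_ar_a\omega_a+\lambda_0$ with $0\le(\lambda_0,\alpha_a^\vee)<\ell r_a$ for all $a$. By
\cite[Theorem 1]{CSVW}, completed in types $E$ and $F$ by \cite[Theorem 1]{VV}, and by (F3),
$\mathcal D(\ell,\lambda)$ is the fusion product of $\mathcal D(\ell,\lambda_0)$ and of $n_a$ copies of each
$W^{a,r_a\ell}$.

\begin{cor}\label{cor:demazure}
Fix $\ell$ and let $|\lambda|\to\infty$ in any manner. Then the basic specialization of $\mathcal D(\ell,\lambda)$ is
asymptotically normal, with variance of order $|\lambda|^3$. If $\lambda_0=0$, or if $\g=\mathfrak{sl}_2$, the local
limit theorems \ref{thm:basic} and \ref{thm:strings} hold as well.
\end{cor}

\begin{proof}
There are finitely many $\lambda_0$, and $\sum_an_a$ has order $|\lambda|$. So Theorem \ref{thm:general} applies. In the
two special cases all factors are KR modules.
\end{proof}

\section{Fusion of arbitrary irreducible representations}\label{sec:open}

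The universal behavior suggested in \cite{KS} would include the following statement. We have proved it for
$\mathfrak{sl}_2$ and for the products in Theorem \ref{thm:general} that have $o(\sqrt N)$ exceptional factors, but not
in general.

\begin{cnj}
Let $V_1,\dots,V_N$ be taken from a fixed finite list of nontrivial irreducible $\g$-modules. Then the basic
specialization of their fusion product is asymptotically normal as $N\to\infty$.
\end{cnj}

For such factors it is not even known whether the character is independent of the parameters, as Feigin and Loktev
conjectured; see \cite{KM} for the current state of that question. Freeness of all the modules $\M_S$ would imply this
independence. It is also the only property of KR modules on which the divisibility in Proposition \ref{prp:connected}
rests. So freeness would give $\kappa_n(0)=O(N^{n+1})$, and reduce the conjecture to a lower bound of order $N^3$ for
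the variance.

Our proof of Lemma \ref{lem:smooth} needs bounded levels. We expect that the local theorem does not.

\begin{cnj}
The basic specialization of a fusion product of KR modules satisfies the local limit theorem whenever $k_1/s\to0$.
\end{cnj}

\end{document}
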